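\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\cc{{\mathbb C}}
\def\ff{{\mathbb F}}
\def\circle{{\mathbb S}^1}
\def\cs{\mathbin{\#}}
\def\upj{\mathfrak{J}}
\def\upr{\mathfrak{R}}
\def\downs{\underline{\mathfrak{S}}}
\def\ups{\overline{\mathfrak{S}}}
\def\LQ{\Lambda_{\qq}}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Sharp signature bounds on signed clasp numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston used the signature function to bound the number of crossing changes of each sign needed to unknot or slice a knot. We strengthen his bounds, and we determine exactly which pairs of topological signed clasp numbers occur among the knots with a given Blanchfield form: they fill an explicit rectangle. The largest pair is attained by knots that agree with a given knot to any prescribed depth in the solvable filtration. We also prove that no bound depending only on the signature function is stronger than Livingston's.
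\end{abstract}

\maketitle

\section{Introduction}

Every knot $K\subset S^3$ bounds a generically immersed disk in $B^4$. Let $c^+(K)$ be the least number of positive double points in such a disk, with any number of negative ones allowed, and define $c^-(K)$ similarly. These \emph{signed clasp numbers} go back to Gompf's kinkiness~\cite{gompf}. Signs are chosen so that changing a crossing of $K$ from positive to negative contributes a positive double point. Our disks are topological and locally flat, so all lower bounds also hold smoothly. The sum $c^++c^-$ is a lower bound on the clasp number, the slicing number and the unknotting number $u(K)$. Its value on $K\cs -J$ is a lower bound on the Gordian distance between $K$ and $J$.

Let $\sigma_K$ be the averaged Levine--Tristram signature function on the unit circle $\circle$, negative for the positive trefoil, and let $j_K(\omega)$ be half of its jump at $\omega$. For an irreducible $\delta\in\qq[t]$ having roots on $\circle$, let $\upj_\delta$ be the maximum of $|j_K|$ over those roots, and let $\downs_\delta$ and $\ups_\delta$ be the minimum and maximum of $\sigma_K$ over them. Set
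\[
\mathcal P(K)=\max_\delta\,(\upj_\delta-\downs_\delta)/2,\qquad
\mathcal N(K)=\max_\delta\,(\upj_\delta+\ups_\delta)/2 .
\]
The choice $\delta=t-1$ contributes $0$. Livingston~\cite[Theorems 2 and 3]{liv} proved that unknotting $K$ takes at least $\mathcal P(K)$ changes of positive crossings and $\mathcal N(K)$ changes of negative crossings, so that $u\ge\mathcal P+\mathcal N$. He also showed that the same bounds apply to double points of immersed disks.

In the topological category we know of no stronger bound on $c^+$ alone. Four-genus bounds, such as Gilmer's~\cite{gilmer}, control only the total number of double points. Indeed, there are knots with $c^+=c^-=0$ and arbitrarily large four-genus~\cite{liv-signed,miller}. Kjuchukova, Miller, Ray and Sakall\i~\cite{kmrs} anticipated that Casson--Gordon signatures would give further obstructions to the related property of being $H$--slice in some definite manifold.

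A second pair of invariants is built from the non-averaged signature $s_K(\omega)$ and the nullity $\eta_K(\omega)$, both taken to be $0$ at $\omega=1$:
\[
P(K)=\max_{\omega\in\circle}\,(\eta_K(\omega)-s_K(\omega))/2,\qquad
N(K)=\max_{\omega\in\circle}\,(\eta_K(\omega)+s_K(\omega))/2 .
\]
Borodzik and Friedl~\cite{bf1,bf2} showed that $u\ge P+N$. These are not concordance invariants, and they do not bound $c^\pm$ from below. We will see that they are the best possible \emph{upper} bounds determined by the Seifert form.

\subsection{Outline and summary of results}
Write $\Lambda=\zz[t^{\pm1}]$ and $\LQ=\qq[t^{\pm1}]$. Let $H$ be the Alexander module of $K$, viewed as a submodule of $H_\qq=H\otimes\qq$. A submodule $L\subset H_\qq$ is \emph{isotropic} if the Blanchfield form vanishes on it. As reviewed in Section~\ref{sec:forms}, $L^\perp/L$ is then the rational Blanchfield form of a knot, so $P$ and $N$ are defined for it. Let $M_K$ be the zero surgery on $K$. For a finite quotient module $G$ of $H$, let $\rho(K,G)$ be the von Neumann $\rho$--invariant of $\pi_1(M_K)\to G\rtimes\zz$, with the convention $L^2$--signature minus ordinary signature. Section~\ref{sec:lower} contains the proof of our main inequality.

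\begin{theorem}\label{thm:lower}
Suppose that $K$ bounds an immersed disk with $p$ positive and $n$ negative double points. Then there is an isotropic submodule $L\subset H_\qq$ with both of the following properties.
\begin{enumerate}
\item $p\ge P(L^\perp/L)$ and $n\ge N(L^\perp/L)$.
\item $-2p\le\rho(K,G)\le 2n$ for every quotient module $G$ of $H/(H\cap L^\perp)$ of prime power order.
\end{enumerate}
\end{theorem}

The two parts work together. If $p<P(K)$, then (1) forces $L\ne0$ however large $n$ may be, and (2) then applies to nontrivial $G$.

Part (1) alone improves on~\cite{liv}. The algebraic concordance class of $K$ has a $\delta$--component, which is a Witt class of hermitian forms over $\qq[t]/(\delta)$; see~\cite{levine}. Let $\upr_\delta=2$ if this component is nonzero but $\upj_\delta=0$, and let $\upr_\delta=\upj_\delta$ otherwise.

\begin{corollary}\label{cor:flat}
For every knot $K$,
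\[
c^+(K)\ge P^\flat(K):=\max_\delta\,(\upr_\delta-\downs_\delta)/2,\qquad
c^-(K)\ge N^\flat(K):=\max_\delta\,(\upr_\delta+\ups_\delta)/2 .
\]
\end{corollary}

In Sections~\ref{sec:upper} and~\ref{sec:range} we determine everything that the Seifert form says about the pair $(c^+,c^-)$.

\begin{theorem}\label{thm:range}
Let $K_0$ be any knot. The pairs $(c^+(K),c^-(K))$, as $K$ ranges over the knots $S$--equivalent to $K_0$, are exactly the pairs of integers $(a,b)$ satisfying
\[
P^\flat(K_0)\le a\le P(K_0),\qquad N^\flat(K_0)\le b\le N(K_0).
\]
\end{theorem}

\begin{corollary}\label{cor:exact}
Suppose that $\upj_\delta$ equals the multiplicity of $\delta$ in the Alexander polynomial $\Delta_K$ for each $\delta$ with a root on $\circle$. Then $c^+(K)=\mathcal P(K)$ and $c^-(K)=\mathcal N(K)$. In particular, this holds if $\Delta_K$ has no repeated root on $\circle$.
\end{corollary}

One might hope that signatures of metabelian covers, or of covers of some larger fixed derived length, would compute $c^\pm$ for all knots. Section~\ref{sec:higher} shows that no finite stage of the solvable filtration of Cochran, Orr and Teichner~\cite{cot} determines $c^\pm$.

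\begin{theorem}\label{thm:solvable}
For every knot $K_0$ and every integer $h\ge0$ there is a knot $K$, $S$--equivalent to $K_0$, such that $K\cs-K_0$ is $h$--solvable, $c^+(K)=P(K_0)$, and $c^-(K)=N(K_0)$.
\end{theorem}

The closest earlier result is the construction of $2$--solvable knots of large four-genus by Cha, Miller and Powell~\cite{cmp}. Finally, Section~\ref{sec:optimal} shows that any improvement of~\cite{liv}, even for the unknotting number, has to use more than $\sigma_K$.

\begin{theorem}\label{thm:optimal}
For every knot $K$ there is a knot $K'$ with $\sigma_{K'}=\sigma_K$ that can be unknotted by changing $\mathcal P(K)$ positive and $\mathcal N(K)$ negative crossings.
\end{theorem}

\noindent{\bf Note.} For the unknotting number itself, Theorem~\ref{thm:lower} never gives more than $P+N$. Its strength is that it applies to immersed disks, and hence to slicing and to Gordian distance. The upper bounds in Theorem~\ref{thm:range}, Corollary~\ref{cor:exact} and Theorem~\ref{thm:solvable} rely on Freedman's work and are not claimed in the smooth category.

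\subsection{Examples}
\begin{example}
With suitable chiralities, $7_4$ and $9_2$ have Seifert matrices $\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&4\end{smallmatrix}\right)$. Both have Alexander polynomial $\delta=4t^2-7t+4$, and $K=7_4\cs-9_2$ has $\sigma_K=0$. Thus $\mathcal P=\mathcal N=0$. The quadratic form of its Seifert matrix is rationally equivalent to $\langle2,30,-1,-15\rangle$, which is not Witt trivial over $\qq_3$. Hence $\upr_\delta=2$, and Theorem~\ref{thm:range} gives $c^+(K)=c^-(K)=1$.
\end{example}

\begin{example}
The slice knot $8_{20}$ has $\Delta=(t^2-t+1)^2$, and at $e^{\pi i/3}$ it has $s=\pm1$ and $\eta=1$; see~\cite[Section 9]{liv}. A connected sum of copies of this knot and its mirror image therefore has any prescribed value $(P,N)=(a,b)$. By Theorem~\ref{thm:solvable}, for all $a,b,h\ge0$ there is an $h$--solvable knot with $c^+=a$ and $c^-=b$. For $h\ge1$ these knots are algebraically slice, so the bounds of~\cite{liv} vanish.
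\end{example}

\section{Blanchfield forms and their reductions}\label{sec:forms}

\subsection{Presentation matrices}
A hermitian matrix $A$ with nonzero determinant presents the linking form $x^*A^{-1}y$ on its cokernel. We fix the sign of the Blanchfield form so that it is presented by the intersection form of any $W$ with $\partial W=M_K$ and $\pi_1(W)=\zz$ generated by the meridian. We use the following known facts.

\begin{enumerate}
\item[(B1)] If a hermitian matrix $A$ over $\LQ$ presents the rational Blanchfield form of $K$, then for all $\omega\in\circle$ the nullity of $A(\omega)$ is $\eta_K(\omega)$, and $\sign A(\omega)-\sign A(1)=s_K(\omega)$. See~\cite{bf1,bf2}.
\item[(B2)] The Blanchfield form of $K$ is presented by some hermitian matrix $A$ over $\Lambda$ with $A(1)$ of the form $I_p\oplus-I_n$. For any such $A$, the knot can be converted into one with Alexander polynomial $1$ by changing $p$ positive and $n$ negative crossings. See~\cite{bf1} and~\cite[Theorem 5.1]{bf3}.
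\item[(B3)] Knots are $S$--equivalent if and only if their Blanchfield forms are isometric. Each $S$--equivalence class contains a nonsingular, possibly empty, Seifert matrix. See~\cite{trotter}.
\end{enumerate}
Since $\Delta_K$ annihilates $H$, the module $H\otimes\zz_{(\ell)}$ is finitely generated over $\zz_{(\ell)}$ for every prime $\ell$ not dividing the leading coefficient of $\Delta_K$. This gives one more fact.
\begin{enumerate}
\item[(B4)] If $q$ is a product of distinct such primes and $I$ is a nonzero $\zz$--torsion-free quotient of $H$, then $I/qI$ is a free $\zz/q$--module of finite positive rank.
\end{enumerate}

\subsection{Reductions}
Let $V$ be a nonsingular $2g\times2g$ Seifert matrix. Under the usual identification of $H_\qq$ with $\qq^{2g}$, the isotropic submodules are the subspaces $L$ with $VL=V^{\sf T}L$ on which $V$ vanishes, and $L^\perp$ is the orthogonal complement for $V$. In an integral basis adapted to $L\subset L^\perp$,
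\begin{equation}\label{eq:block}
V=\begin{pmatrix}0&0&B\\0&V_L&*\\B'&*&*\end{pmatrix},
\end{equation}
where $B$ and $B'$ are square of size $k=\dim_\qq L$. The middle block $V_L$ is a nonsingular Seifert matrix with rational Blanchfield form $L^\perp/L$.

\begin{lemma}\label{lem:step}
If $L$ is a simple module, then $P(V)-P(V_L)$ and $N(V)-N(V_L)$ lie in $\{0,1\}$.
\end{lemma}

\begin{proof}
Fix $\omega\ne1$ and let $n_+$ be the number of positive eigenvalues of $(1-\omega)V+(1-\bar\omega)V^{\sf T}$, so that $(\eta-s)/2=g-n_+$. Define $n_+'$ in the same way for $V_L$. The subspace $L\otimes\cc$ is isotropic for this hermitian form. It meets the radical in an eigenspace of $t$, which has dimension $\nu\le1$ since $L$ is simple. Its orthogonal complement modulo $L\otimes\cc$ has $n_+-(k-\nu)$ positive eigenvalues, and it contains the form of $V_L$ with codimension $\nu$. Thus $n_+'\le n_+-k+\nu\le n_+'+\nu$, that is,
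\[
0\le(g-n_+)-(g-k-n_+')\le\nu .
\]
Now maximize over $\omega$. Counting negative eigenvalues gives the statement for $N$.
\end{proof}

\begin{lemma}\label{lem:flat}
For every isotropic $L$ we have $P(L^\perp/L)\ge P^\flat(K)$ and $N(L^\perp/L)\ge N^\flat(K)$. Equality holds if $L$ is maximal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step} we can assume that $L$ is maximal. Then $L^\perp/L$ is the anisotropic representative of the Witt class. It is semisimple, and its $\delta$--part is an anisotropic hermitian form $\lambda_\delta$ over $\qq[t]/(\delta)$, of dimension $r_\delta$, say.

Suppose that $\delta$ has a root $\alpha\in\circle$. Over the local ring at $\delta$, a presentation matrix can be diagonalized so that $r_\delta$ entries are unit multiples of $\delta$ and the rest are units. The former change sign at $\alpha$. So for $L^\perp/L$ we have $\eta(\alpha)=r_\delta$ and $s(\alpha)=\sigma_K(\alpha)$, and the signature of $\lambda_\delta$ at $\alpha$ is $\pm j_K(\alpha)$. In particular,
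\begin{equation}\label{eq:parity}
|j_K(\alpha)|\le r_\delta,\qquad j_K(\alpha)\equiv\sigma_K(\alpha)\equiv r_\delta\pmod2 .
\end{equation}
The maxima defining $P$ and $N$ are attained at algebraic points, so it remains to show that $r_\delta=\upr_\delta$.

For $r_\delta\le2$ this follows from~\eqref{eq:parity}. If $r_\delta\ge3$, then $x\mapsto\lambda_\delta(x,x)$ is an anisotropic quadratic form of dimension at least six over the fixed field of the involution. By the Hasse--Minkowski theorem it is definite at some real place. That place does not split in $\qq[t]/(\delta)$, so it comes from a root $\alpha\in\circle$, and $|j_K(\alpha)|=r_\delta$.
\end{proof}

\section{Lower bounds on the signed clasp numbers}\label{sec:lower}

Suppose that $K$ bounds an immersed disk with $p$ positive and $n$ negative double points. Blowing them up as in~\cite{cochran-lickorish} gives a null-homologous embedded disk in $B^4\cs p\,\cc P^2\cs n\,\overline{\cc P}{}^2$. Its exterior $W$ satisfies
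\begin{equation}\label{eq:W}
\partial W=M_K,\qquad H_1(M_K)\xrightarrow{\cong}H_1(W),\qquad H_2(W)\cong\zz^{p+n},\qquad \sign W=p-n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
{\bf Part (1).} Use $\LQ$ coefficients and write $M=M_K$. By~\eqref{eq:W}, $H_i(W)$ is torsion for $i\ne2$ and $H_2(W)$ has rank $p+n$. Consider the exact sequence
\[
H_2(W)\to H_2(W,M)\xrightarrow{\partial}H_\qq\xrightarrow{\iota}H_1(W).
\]
Let $T$ be the torsion submodule of $H_2(W,M)$ and set $L=\partial T$. Duality gives a nonsingular linking pairing between $T$ and $H_1(W)$, whose value on $(z,\iota y)$ is, up to sign, the Blanchfield pairing of $\partial z$ and $y$. Therefore
\[
L^\perp=\ker\iota=\operatorname{im}\partial\supset L .
\]
It follows that $L^\perp/L$ is the cokernel of $H_2(W)\to H_2(W,M)/T$. By duality, this map is given by the matrix $A$ of the intersection form on $H_2(W)$ modulo torsion. The usual computation of linking numbers from intersection numbers shows that $A$ presents the form on $L^\perp/L$.

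The matrix $A$ has size $p+n$, and $\sign A(\omega)-\sign W=\sigma_K(\omega)$ for almost all $\omega$. Letting $\omega\to1$ gives $\sign A(1)=p-n$. Let $s$ and $\eta$ be the signature and nullity functions of $L^\perp/L$. By (B1), $A(\omega)$ has $p-(\eta(\omega)-s(\omega))/2$ positive eigenvalues and $n-(\eta(\omega)+s(\omega))/2$ negative eigenvalues. Both numbers are nonnegative, which proves (1).

\smallskip
\noindent{\bf Part (2).} We follow the pattern of Casson--Gordon~\cite{cg} and Cha--Orr~\cite{cha-orr}. Let $I\subset H'$ be the images of $H$ and $H_1(W;\Lambda)$ in $H_1(W;\LQ)$. Then $I=H/(H\cap L^\perp)$. Let $G=I/I_0$ have order a power of $\ell$, and let $\mathfrak a\subset\Lambda$ be its annihilator. By the Artin--Rees lemma, $I\cap\mathfrak a^kH'\subset\mathfrak aI\subset I_0$ for some $k$. Thus $G$ embeds in the finite $\ell$--group $G'=H'/(\mathfrak a^kH'+I_0)$. The group $\Gamma=G'\rtimes\zz$ is a quotient of $\pi_1(W)$ containing $G\rtimes\zz$, so
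\[
\rho(K,G)=\sign^{(2)}_\Gamma W-(p-n).
\]
It suffices to show that the second $L^2$--Betti number of the $\Gamma$--cover is at most $p+n$.

Choose $m>0$ so that $z=t^m$ acts trivially on $G'$. The Betti number in question is the rank of $H_2(W;\qq\Gamma)$ over $\qq[z^{\pm1}]$, divided by $m|G'|$. Replacing $\qq$ with $\ff_\ell$ cannot decrease the rank. The $G'$--module $\ff_\ell[G']$ has a filtration with $|G'|$ trivial one-dimensional quotients. So the rank is at most $|G'|$ times the rank of $H_2(W;\ff_\ell[t^{\pm1}])$ over $\ff_\ell[z^{\pm1}]$. The latter is at most $m\dim H_2(W;\ff_\ell)=m(p+n)$.
\end{proof}

Corollary~\ref{cor:flat} follows from Part (1) and Lemma~\ref{lem:flat}.

\smallskip
\noindent{\bf Note.} Only~\eqref{eq:W} is used, here and in Section~\ref{sec:higher}. Our lower bounds on $c^\pm$ thus also bound $b_2^\pm$ for any closed simply connected four-manifold in which $K$ is topologically $H$--slice. In particular, there are algebraically slice knots that are not $H$--slice in any definite such manifold, as anticipated in~\cite{kmrs}.

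\section{An upper bound}\label{sec:upper}

For knots of genus one, a closely related statement appears in~\cite{kmrs}.

\begin{prop}\label{prop:upper}
For every knot, $c^+(K)\le P(K)$ and $c^-(K)\le N(K)$.
\end{prop}

\begin{proof}
By taking mirror images, it suffices to treat $c^+$. Let $A$ be as in (B2) and suppose that $p>P(K)$. We will find another such matrix with $p$ reduced by one, at the cost of increasing $n$. The result then follows from (B2), since knots with Alexander polynomial $1$ are topologically slice~\cite{fq}.

\smallskip
\noindent{\bf Step 1:} By (B1), every $A(\omega)$ has a positive eigenvalue. The set of complex vectors on which $A(\omega)$ is positive is therefore nonempty and path connected, and it contains real vectors when $\omega=\pm1$. Positivity is an open condition, so we can choose positive vectors $u(\omega)$ continuously along the upper half circle, real at both ends: make constant choices on short arcs and join them by paths. Extend by $u(\bar\omega)=\overline{u(\omega)}$, approximate by Laurent polynomials with rational coefficients, and clear denominators. This gives $u\in\Lambda^{p+n}$ such that $f=u^*Au$ is positive on $\circle$.

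\smallskip
\noindent{\bf Step 2:} Call a symmetric Laurent polynomial \emph{dominant} if its constant coefficient exceeds the sum of the absolute values of the others. A dominant element of $\Lambda$ is a sum of norms $g\bar g$ with $g\in\Lambda$, since it is a nonnegative integer combination of $1$ and the elements $(1\pm t^j)(1\pm t^{-j})$. Apply the Fej\'er--Riesz theorem to $f$ minus a small positive constant and perturb the coefficients. We obtain $f=g_0\bar g_0+f_0$ with $g_0\in\LQ$ and $f_0$ dominant.

Let $v=e_1+k(1-t)u$ for an integer $k$. A symmetric element of $\Lambda$ that vanishes at $1$ is divisible by $(1-t)(1-t^{-1})$, so
\[
v^*Av-1=(1-t)(1-t^{-1})(k^2f+kf_1+f_2)
\]
for symmetric $f_1,f_2\in\Lambda$ independent of $k$. For $k$ large and suitably divisible, $kg_0\in\Lambda$ and $k^2f_0+kf_1+f_2$ is a dominant element of $\Lambda$. Hence $k^2f+kf_1+f_2=\sum_{i=1}^m g_i\bar g_i$ with $g_i\in\Lambda$.

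\smallskip
\noindent{\bf Step 3:} The vector $(v,(1-t)g_1,\dots,(1-t)g_m)$ has square $1$ for $A\oplus-I_m$, and it equals $e_1$ at $t=1$. Its orthogonal complement is a finitely generated projective $\Lambda$--module, and so is free. Thus $A\oplus-I_m$ is congruent to $(1)\oplus A'$, where $A'$ presents the same linking form as $A$. After a constant change of basis, $A'(1)=I_{p-1}\oplus-I_{n+m}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By~\eqref{eq:parity}, the hypothesis implies that the $\delta$--primary part of $H_\qq$ is already anisotropic, of dimension $\upj_\delta$, for each $\delta$ with a root on $\circle$. The computation in Lemma~\ref{lem:flat} gives $P=P^\flat=\mathcal P$ and $N=N^\flat=\mathcal N$. Apply Corollary~\ref{cor:flat} and Proposition~\ref{prop:upper}.
\end{proof}

\section{Crossing changes and the range of values}\label{sec:range}

\subsection{Two constructions}
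The first is a standard ribbon construction.

\begin{lemma}\label{lem:ribbon}
In the setting of~\eqref{eq:block}, every knot $K'$ in the $S$--equivalence class of $V_L$ is concordant to a knot in the $S$--equivalence class of $V$.
\end{lemma}

\begin{proof}
Choose the last $k$ basis vectors $b_i$ so that, with the first $k$ vectors $a_i$, they form a symplectic basis for the complement of the middle block with respect to $V-V^{\sf T}$. Any two $S$--equivalent matrices have a common iterated enlargement, and enlargements are realized by adding tubes. So $K'$ bounds a surface $F'$ whose Seifert matrix is an iterated enlargement of $V_L$. Make the same enlargements in the middle block of $V$, with zeros for the other new entries. This preserves the $S$--equivalence class of $V$.

Form the boundary connected sum of $F'$ with $k$ standard punctured tori, having bands $a_i$ and $b_i$. By rerouting and twisting only the bands $b_i$ we can realize the enlarged matrix $V$. Cutting these bands converts the boundary into the split union of $K'$ and a $k$--component unlink. Capping off the unlink gives the concordance.
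\end{proof}

The second moves $\rho$--invariants in one direction using a single crossing change.

\begin{lemma}\label{lem:crossing}
Let $K$ be a knot, $x\in H$, and $\epsilon=\pm1$. There is a knot $K'$, with Blanchfield form identified with that of $K$, that is converted into $K$ by changing one crossing of sign $\epsilon$ and has the following property. For each finite quotient module $G$ of $H$, the number $\epsilon\,(\rho(K',G)-\rho(K,G))$ is $0$ if $x$ vanishes in $G$, and is at most $-2/5$ otherwise.
\end{lemma}

\begin{proof}
Let $\mu$ be a meridian and let $\gamma$ be a null-homologous loop representing $x$. Join two nearby, oppositely oriented meridians by a short flat band. The result is a trivial circle in the knot complement. Now pass the band through itself twice, once guided by $\gamma$ and once by the trivial loop. The resulting circle $C$ is null-homotopic in the knot complement. It bounds an embedded disk in $S^3$ meeting $K$ in two points of opposite sign. Thus $\epsilon$--surgery on $C$ produces a knot $K'$ that is converted into $K$ by changing a crossing of sign $\epsilon$.

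Let $Z$ be the trace of this surgery, so that $\partial Z=M_{K'}\sqcup-M_K$ and $\pi_1(Z)=\pi_1(M_K)$. Modulo the homology of $M_K$, the equivariant intersection form of $Z$ has rank one. It is carried by the sphere formed from the core of the handle and the null-homotopy of $C$. Along a lift of $C$ to the universal cover, the two edges of the band run in opposite directions in sheets that differ by $\mu$. A pass guided by $g$ therefore creates four double points, which together contribute $\pm(1-\mu)(g+g^{-1})(1-\mu^{-1})$ to the self-intersection. Either sign can be arranged. Taking the sign $\epsilon$ for $g=\gamma$ and $-\epsilon$ for $g=1$, we get self-intersection
\[
\epsilon(1-yy^*),\qquad y=(1-\mu)(1-\gamma).
\]

Over $\Lambda$ we have $y=0$, so the form is unimodular. Hence both Alexander modules map isomorphically to $H_1(Z;\Lambda)$. The surgery changes equivariant linking numbers only by elements of $\Lambda$, so this identifies the Blanchfield forms. Over $G\rtimes\zz$ we have
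\[
\epsilon\,(\rho(K',G)-\rho(K,G))=\sign^{(2)}(1-yy^*)-1 .
\]
If $x$ vanishes in $G$, then $y=0$. Otherwise $y$ is a signed sum of four distinct group elements, so the positive operator $yy^*$ has trace $4$ and norm at most $16$. If $\theta$ is the spectral measure of $(1,16]$, then $4\le(1-\theta)+16\theta$. Thus $\theta\ge1/5$ and $\sign^{(2)}(1-yy^*)\le1-2/5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}
The inequalities are necessary by Corollary~\ref{cor:flat} and Proposition~\ref{prop:upper}. Suppose that $(a,b)$ satisfies them.

\smallskip
\noindent{\bf Step 1:} Start with a nonsingular matrix in the $S$--equivalence class of $K_0$. Reduce it repeatedly by simple isotropic submodules, until an anisotropic matrix $V^\flat$ is reached. By Lemmas~\ref{lem:step} and~\ref{lem:flat}, $P$ and $N$ drop by at most one at each step and end at $P^\flat$ and $N^\flat$. Let $V$ be the last matrix in the sequence with $P(V)\ge a$ and $N(V)\ge b$. One of these is an equality, and by symmetry we can assume that $P(V)=a$. Since $c^\pm$ are concordance invariants, Lemma~\ref{lem:ribbon} shows that it is enough to realize $(a,b)$ in the class of $V$.

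\smallskip
\noindent{\bf Step 2:} Lemma~\ref{lem:ribbon} gives a knot $K^\flat$ in the class of $V$ that is concordant to a knot with Seifert matrix $V^\flat$. By Proposition~\ref{prop:upper}, $c^-(K^\flat)\le N^\flat\le b$. By the Cheeger--Gromov bound (see~\cite{cha}), there is a constant $C$ with $|\rho(K^\flat,G)|\le C$ for all $G$. Choose generators $x_i$ of the Alexander module, distinct primes $\ell_+$ and $\ell_-$ not dividing $\det V$, and an integer $m$ with
\[
2m/5>C+2P(V)+2N(V).
\]
Starting from $K^\flat$, apply Lemma~\ref{lem:crossing} with $\epsilon=1$ and $x=\ell_-x_i$, doing so $m$ times for each $i$. Call the result $K_1$. Then apply it with $\epsilon=-1$ and $x=\ell_+x_i$, again $m$ times for each $i$, to get successive knots $K_2,\dots,K_e$. All of these knots lie in the class of $V$.

\smallskip
\noindent{\bf Step 3:} We claim that $c^+(K_j)=P(V)$ for all $j$. If not, $K_j$ bounds a disk with $p<P(V)$ positive double points. The submodule $L$ of Theorem~\ref{thm:lower} is then nonzero, and hence so is $I=H/(H\cap L^\perp)$. By (B4), $G=I/\ell_+I$ is finite and nonzero. Every $\ell_+x_i$ vanishes in $G$, while some $\ell_-x_i$ does not. Therefore
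\[
\rho(K_j,G)\le C-2m/5<-2p,
\]
contradicting Theorem~\ref{thm:lower}. The same argument with $G=I/\ell_-I$ shows that $c^-(K_e)=N(V)\ge b$.

On the other hand, $K_1$ is converted into $K^\flat$ by changing only positive crossings, so $c^-(K_1)\le c^-(K^\flat)\le b$. Consecutive values of $c^-(K_j)$ differ by at most one, so one of them equals $b$. \qed

\section{Higher order obstructions}\label{sec:higher}

The knots of Theorem~\ref{thm:solvable} are iterated satellites, as in Cochran--Harvey--Leidy~\cite{chl}. Unknown $\rho$--invariants are absorbed in a universal bound, an idea of Cochran and Teichner~\cite{ct}. The mechanism of Section~\ref{sec:lower} was that roots on $\circle$ keep curves alive in homology. We repeat it in a tower of covers, retaining a definite proportion of the lifted curves at each stage.

\subsection{Patterns and signature estimates}
A \emph{pattern} is a closed oriented three-manifold $Y$, possibly disconnected, with an oriented framed link. For a knot $J$, form $Y(J)$ by replacing a neighborhood of each link component with the exterior of $J$. The meridian of $J$ is glued to the framing curve, and its longitude to the meridian of the component. The meridians of these copies of $J$ are the \emph{cores} of $Y(J)$.

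A knot $R$, together with a zero-framed unlink of null-homologous curves in its complement, yields in the same way a knot $R(J)$ with $M_{R(J)}=M_R(J)$. It has the Blanchfield form of $R$, and the cores represent the classes of the curves. If $R$ is slice and $J$ is $h$--solvable, then $R(J)$ is $(h+1)$--solvable~\cite{chl}. Knots with Arf invariant zero are $0$--solvable~\cite{cot}.

Fix a triangulation of $S^1\times D^2$. Let $|Y|$ be the least number of tetrahedra in a triangulation of $Y$ in which the link has a framed neighborhood made of disjoint copies of this one. For $\phi\in H^1(Y;\zz)=H^1(Y(J);\zz)$ and $\omega\in\circle$, set
\[
\rho_\omega(Y)=\sign_\omega X-\sign X .
\]
Here $X$ is any compact oriented four-manifold bounded by $Y$ over which $\phi$ extends, and $\sign_\omega$ is the signature with coefficients $\cc_\omega$ twisted by $\omega^\phi$. Let $\kappa=363090$. Cha~\cite[Theorem 1.5]{cha} proved that every von Neumann $\rho$--invariant of a closed three-manifold triangulated with $k$ tetrahedra has absolute value at most $\kappa k$.

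\begin{lemma}\label{lem:rho}
Let $w_i$ be the values of $\phi$ on the cores of $Y(J)$.
\begin{enumerate}
\item $\rho_\omega(Y(J))=\rho_\omega(Y)+\sum_i s_J(\omega^{w_i})$.
\item $\big|\sum_{\xi^r=1}\rho_\xi(Y)\big|\le\kappa r|Y|$ for all $r\ge1$.
\item For each $\alpha\in\circle$ and all $\omega$ sufficiently close to $\alpha$, $|\rho_\omega(Y)-\rho_\alpha(Y)|\le6|Y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual satellite formula. To prove it, choose $W_J$ bounded by $M_J$ with fundamental group $\zz$. For each link component, glue a copy of $W_J$ to $X$, identifying the surgery solid torus with the neighborhood of the component. The boundary becomes $Y(J)$. By Mayer--Vietoris the twisted intersection forms add, and (B1) gives the contribution of $W_J$.

Part (2) is Cha's theorem applied to $\phi$ modulo $r$.

For (3), use surgery to make $X$ connected with $\phi\colon\pi_1(X)\to\zz$ an isomorphism. Then $H_2(X;\cc_\omega)=H_2(X;\LQ)\otimes\cc_\omega$ for every $\omega$. So $\sign_\omega X=\sign A(\omega)$, where $A$ is the intersection form over $\LQ$ modulo its radical. The cokernel of $A$ is a subquotient of $H_1(Y;\LQ)$. As $Y$ has a triangulation with at most $6|Y|$ edges, this cokernel has at most $6|Y|$ generators. This bounds the nullity of $A(\alpha)$, and hence the change in signature near $\alpha$.
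\end{proof}

Fix a sign $\epsilon$. For a compact oriented four-manifold $X$, let
\[
\beta(X)=b_2(X)+\epsilon\sign X\ge0 .
\]
For $W$ as in~\eqref{eq:W}, this is $2p$ if $\epsilon=1$ and $2n$ if $\epsilon=-1$.

Suppose that $\partial X=Y(J)$ and $\phi\in H^1(X;\zz)$. Let $b_\omega$ be the number of eigenvalues of sign $\epsilon$ of the intersection form on $H_2(X;\cc_\omega)$. For all but finitely many $\omega$, the dimension of this space is the rank of $H_2(X;\LQ)$, which is at most $b_2(X)$. For such $\omega$,
\begin{equation}\label{eq:generic}
2b_\omega\le\dim H_2(X;\cc_\omega)+\epsilon\sign_\omega X\le\beta(X)+\epsilon\rho_\omega(\partial X).
\end{equation}
By Lemma~\ref{lem:rho}, for each $r\ge1$ and all $\zeta\in\circle\setminus\{1\}$ sufficiently close to $1$,
\begin{equation}\label{eq:average}
\frac2r\sum_{\xi^r=1}b_{\xi\zeta}\le\beta(X)+(\kappa+6)|Y|+\frac\epsilon r\sum_i\sum_{\xi^r=1}s_J\big((\xi\zeta)^{w_i}\big).
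\end{equation}

\subsection{Models}
Fix distinct odd primes $\ell_+$ and $\ell_-$ not dividing the leading coefficient of $\Delta_{K_0}$, and let $q=\ell_+\ell_-$. For $C>0$, a \emph{$C$--model} for a knot $J$ consists of
\begin{itemize}
\item a compact oriented four-manifold $X$ with $\partial X=Y(J)$ for some pattern $Y$,
\item a class $\phi\in H^1(X;\zz)$ and a power $r>1$ of $q$, and
\item a set of $d\ge1$ \emph{marked} cores, on each of which $\phi\equiv r/q\pmod r$,
\end{itemize}
such that $\beta(X)\le Cd$ and $|Y|\le Cd$. Models will be cut out of infinite cyclic covers.

\begin{lemma}\label{lem:cut}
Suppose that $\partial X=Y(J)$ and that $\phi\in H^1(X;\zz)$ vanishes on all cores. Let $\widetilde X$ be the associated $\zz$--cover, and let $\mu_1,\dots,\mu_d$ be lifts of $d\ge1$ distinct cores. Suppose there is a group homomorphism $\chi\colon H_1(\widetilde X;\qq)\to\zz[1/q]/\zz$ with $\chi(t^k\mu_j)=1/q$ for all $j$ and all $k$ in a periodic set of density $\theta>0$. Then $J$ has a $C$--model for every
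\[
C>(\beta(X)+\kappa|Y|)/(\theta d).
\]
\end{lemma}

\begin{proof}
Triangulate $\partial X$ so as to agree with a minimal triangulation of the pattern $Y$ outside the copies of the exterior of $J$. Represent $\phi$ by a map $X\to\mathbb R/\zz$ that is piecewise linear on the boundary and transverse to $0$; see~\cite{fq}. Let $\Sigma$ be the preimage of $0$, and let $X_m\subset\widetilde X$ be the preimage of $[0,m]$. Below, $O(1)$ denotes a quantity bounded independently of $m$.

The copies of the exterior of $J$ lift homeomorphically. Write $\partial X_m=Y_m(J)$, using as link components all lifts in $X_m$ except the $O(1)$ lifts near its two ends. The lifted triangulation has to be changed only near these ends and extended over two copies of $\Sigma$. The ends are translates of fixed configurations, so
\[
|Y_m|\le m|Y|+O(1).
\]

The $m$--fold cyclic cover of $X$ is obtained from $X_m$ by attaching $\Sigma\times[0,1]$. The induced map on second homology preserves intersection forms and has kernel and cokernel of rank $O(1)$. The homology of that cover splits over the $m$th roots of unity. So~\eqref{eq:generic} and Lemma~\ref{lem:rho}, with all $w_i=0$, give
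\[
\beta(X_m)\le m\beta(X)+\kappa m|Y|+O(1).
\]

The homomorphism induced by $\chi$ on $H_1(X_m;\zz)$ vanishes on torsion. It therefore equals $\phi'/r$ modulo $\zz$ for some $\phi'\in H^1(X_m;\zz)$ and some power $r>1$ of $q$. It takes the value $1/q$ on at least $\theta dm-O(1)$ cores. For $m$ large this is a $C$--model.
\end{proof}

Let $H$ be the Alexander module of $K_0$. The group $H/qH$ is finite by (B4). Choose an unlink of null-homologous curves in the complement of $K_0$ whose lifts represent all elements of $H/qH$. This is possible because crossing changes among the curves do not affect their classes. Use this unlink to define $K_0(J)$.

\begin{lemma}\label{lem:start}
There is a constant $C_1$, independent of $J$, with the following property. If $c^+(K_0(J))<P(K_0)$, then $J$ has a $C_1$--model for $\epsilon=1$. If $c^-(K_0(J))<N(K_0)$, then $J$ has a $C_1$--model for $\epsilon=-1$.
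\end{lemma}

\begin{proof}
Let $W$ be as in~\eqref{eq:W} for a disk realizing $c^\epsilon(K_0(J))$. Then $\beta(W)\le2P(K_0)+2N(K_0)$. The submodule $L$ in the proof of Theorem~\ref{thm:lower} is nonzero, so the image $I$ of $H$ in $H_1(\widetilde W;\qq)$ is nonzero. By (B4) there is a surjection $I\to\frac1q\zz/\zz$. Since $\zz[1/q]/\zz$ is divisible, it extends to a homomorphism $\chi\colon H_1(\widetilde W;\qq)\to\zz[1/q]/\zz$.

Some lift $\mu$ of a core has $\chi(\mu)=1/q$. If $t$ has order $m_0$ on $H/qH$, then $\chi(t^k\mu)=1/q$ whenever $m_0$ divides $k$. Apply Lemma~\ref{lem:cut} with $Y=M_{K_0}$, $d=1$ and $\theta=1/m_0$.
\end{proof}

\subsection{The inductive step}
Let $R_k$ be the connected sum of $k$ copies of the slice knot $T(\ell_+,\ell_-)\cs-T(\ell_+,\ell_-)$. Its Alexander module is $(\Lambda/\Phi_q)^{2k}$, where $\Phi_q$ is the cyclotomic polynomial, and $s_{R_k}$ is identically zero. Define $R_k(J)$ using an unlink of curves that generate this module.

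\begin{lemma}\label{lem:induct}
For every $C$ there are $k$ and $C'$ such that, for all knots $J$ and either sign $\epsilon$, if $R_k(J)$ has a $C$--model then $J$ has a $C'$--model.
\end{lemma}

\begin{proof}
Choose $k\ge(\kappa+7)C+1$, and let $X,Y,\phi,r,d$ be the data of a $C$--model for $R_k(J)$. Let $\delta$ be $\Phi_r$, multiplied by a power of $t$ to make it symmetric, and let $F=\LQ/(\delta)$. The proportion of $r$th roots of unity that are primitive is
\[
\theta=(1-1/\ell_+)(1-1/\ell_-)>1/2 .
\]

\noindent{\bf Step 1:} Let $E_1,\dots,E_d\subset\partial X$ be the marked copies of the exterior of $R_k(J)$, and let $w_i$ be the value of $\phi$ on the meridian of $E_i$. Since $w_i\equiv r/q\pmod r$, the polynomial $\delta$ divides $\Phi_q(t^{w_i})$ exactly once. The module
\[
H_1(E_i;\LQ)=\big(\LQ/\Phi_q(t^{w_i})\big)^{2k}
\]
and its linking form come from those of $R_k$ by the substitution $t\mapsto t^{w_i}$. So the $\delta$--primary part $T$ of $\bigoplus_iH_1(E_i;\LQ)$ is an $F$--vector space of dimension $2kd$. Its linking form is $\lambda/\delta$, where $\lambda$ is a nonsingular hermitian form of the shape $\lambda_1\oplus-\lambda_1$. At every primitive $r$th root of unity $\alpha$, the form $\lambda$ has $kd$ eigenvalues of each sign.

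\smallskip
\noindent{\bf Step 2:} Let $T_0$ be the kernel of $T\to H_1(X;\LQ)$, and let $e$ be its codimension over $F$. We claim that $e\ge d$.

Represent a basis of $T_0$ by cycles $x_j$ in the cover of $\bigcup E_i$. Write $\delta x_j=\partial S_j$ in that cover and $x_j=\partial D_j$ in $\widetilde X$. Then $z_j=\delta D_j-S_j$ is a two-cycle. Pushing the chains $S_j$ to different depths in a collar shows that
\[
z_j\cdot z_{j'}\equiv\pm\delta\,\lambda(x_j,x_{j'})\pmod{\delta^2},
\]
with a sign independent of $j$ and $j'$. Evaluate this matrix at $\omega$ and divide by the real number $\delta(\omega)$. As $\omega\to\alpha$, the result tends to $\pm\lambda|_{T_0}$ at $\alpha$, which has at least $kd-e$ eigenvalues of each sign. Thus $b_{\alpha\zeta}\ge kd-e$ for every primitive $\alpha$ and all $\zeta\ne1$ near $1$.

The last term in~\eqref{eq:average} vanishes for the knot $R_k(J)$. Since $2\theta>1$ and all $b_\omega\ge0$, that inequality gives $kd-e\le(\kappa+7)Cd$. The claim follows.

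\smallskip
\noindent{\bf Step 3:} Now regard $\partial X$ as $Y'(J)$, where $Y'=Y(R_k)$ carries the chosen unlink in each copy of the exterior of $R_k$. We have $|Y'|\le a_k|Y|$ for a constant $a_k$ depending only on $R_k$ and its unlink. The class $\phi$ vanishes on the cores of $Y'(J)$, and lifts of these cores generate each $H_1(E_i;\LQ)$.

Let $\pi$ be a $\LQ$--linear projection of $H_1(X;\LQ)$ onto its $\delta$--primary torsion summand. By Step 2, there are lifts $\mu_1,\dots,\mu_d$ of distinct cores such that the $\pi(\mu_j)$ lie in the image of $T$ and are independent over $F$. The elements $t^i\pi(\mu_j)$ with $0\le i<\theta r$ are then independent over $\qq$. So there is a homomorphism $\chi$ to $\zz[1/q]/\zz$, factoring through $\pi$, with $\chi(t^i\mu_j)=1/q$ for these $i$ and $j$. Since $t^r=1$ in $F$, this repeats with period $r$ in $i$. Lemma~\ref{lem:cut} gives a $C'$--model for $J$ with $C'=2(1+\kappa a_k)C$.
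\end{proof}

\begin{lemma}\label{lem:end}
For every $C$ there is a knot $J$ with Arf invariant zero that has no $C$--model for either sign $\epsilon$.
\end{lemma}

\begin{proof}
Let $\ell$ be an odd prime. The signature function $s$ of the positive torus knot $T(2,\ell)$ is constant on the open arcs of length $2\pi/\ell$ centered at the $\ell$th roots of unity. Its average over the $\ell^j$th roots of unity is therefore the same for all $j\ge1$, namely $-(\ell^2-1)/(2\ell)<-1$.

Let $D_\ell$ be the connected sum of $T(2,\ell)$ and the negative of its $(\ell,1)$--cable. Its signature function is $s(\omega)-s(\omega^\ell)$. The average of this over the $m$th roots of unity is less than $-1$ for $m=\ell$. It is zero for $m=1$ and for every other prime power $m$. Let $J$ be the sum of $k$ copies of $D_{\ell_+}\cs-D_{\ell_-}$, where $k>(\kappa+7)C$ is even.

Suppose that $J$ has a $C$--model. Apply~\eqref{eq:average} with $r$ replaced by its $\ell_\epsilon$--primary part $r'$. Alexander polynomials do not vanish at roots of unity of prime power order, so we can set $\zeta=1$ in the last term. The value of $\phi$ on a marked core has order $\ell_\epsilon$ in $\zz/r'$, so each marked core contributes at most $-k$ to that term. Every other core contributes at most $0$. Thus $0\le(\kappa+7)Cd-kd$, a contradiction.
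\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Take $C_1$ from Lemma~\ref{lem:start}. For $i=1,\dots,h$, apply Lemma~\ref{lem:induct} to $C_i$ to get $k_i$ and $C_{i+1}$. Let $J$ be given by Lemma~\ref{lem:end} for $C_{h+1}$, and set
\[
K=K_0\big(R_{k_1}(R_{k_2}(\cdots R_{k_h}(J)\cdots))\big).
\]
This knot is $S$--equivalent to $K_0$. Since $J$ is $0$--solvable and the knots $R_{k_i}$ and $K_0\cs-K_0$ are slice, $K\cs-K_0$ is $h$--solvable. Proposition~\ref{prop:upper} gives $c^+(K)\le P(K_0)$ and $c^-(K)\le N(K_0)$. If either inequality were strict, Lemmas~\ref{lem:start} and~\ref{lem:induct} would produce a $C_{h+1}$--model for $J$, and there is none.
\end{proof}

\section{Optimality of the signature function bounds}\label{sec:optimal}

Our construction uses Alexander polynomials with a single root on the upper half circle, a device from~\cite{cha-livingston,liv-functions}.

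\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Write $\mathcal P=\mathcal P(K)$, $\mathcal N=\mathcal N(K)$ and $m=\mathcal P+\mathcal N$. Let $\epsilon_1,\dots,\epsilon_m$ be signs, exactly $\mathcal P$ of them positive. By Kondo's theorem~\cite{kondo} and taking mirror images, any symmetric $f_i\in\Lambda$ with $f_i(1)=1$ is the Alexander polynomial of a knot $K_i$ that is unknotted by changing one crossing of sign $\epsilon_i$. Away from the roots of $f_i$, the signature of $K_i$ is $0$ or $-2\epsilon_i$, and it is divisible by $4$ exactly where $f_i>0$. So it equals $\epsilon_i(\sign f_i-1)$. We will take $K'=K_1\cs\cdots\cs K_m$. It suffices to choose the $f_i$ so that, for almost all $\omega$, the vector
\[
v(\omega)=(\epsilon_1f_1(\omega),\dots,\epsilon_mf_m(\omega))
\]
has exactly $\mathcal P+\sigma_K(\omega)/2$ positive entries.

Put $y=2-t-t^{-1}$, which runs from $0$ to $4$ along the upper half circle. For positive integers $a$ and $b$, the polynomial $1+y(a-by)$ has exactly one positive root. It is simple, and it tends to $a/b$ as $a$ and $b$ are scaled up. Multiplying two of the $f_i$ by such a polynomial lets us interchange a positive and a negative entry of $v$ within any prescribed short arc, with no effect on earlier points.

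Each $\delta$ with $\upj_\delta>0$ divides $\Delta_K$, so it can be normalized to be a symmetric element of $\Lambda$ with $\delta(1)=1$. Also $\upj_\delta\le m$. Include $\delta$ as a factor of $f_1,\dots,f_{\upj_\delta}$. Now move along the upper half circle, starting from $1$, where the count is correct. Suppose it is correct just before a root $\alpha$ of one of these $\delta$. There it equals
\[
\mathcal P+\frac{\sigma_K(\alpha)-j_K(\alpha)}2
=\frac{\upj_\delta-j_K(\alpha)}2+\Big(\mathcal P+\frac{\sigma_K(\alpha)-\upj_\delta}2\Big).
\]
Both summands are integers by~\eqref{eq:parity}. The first lies in $[0,\upj_\delta]$. The second lies in $[0,m-\upj_\delta]$, by the definitions of $\mathcal P$ and $\mathcal N$. So by interchanges just before $\alpha$ we can arrange that exactly $(\upj_\delta-j_K(\alpha))/2$ of the first $\upj_\delta$ entries are positive. At $\alpha$ these $\upj_\delta$ entries change sign and the others do not. The count therefore increases by $j_K(\alpha)$ and remains correct. After finitely many roots the construction is complete.
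\end{proof}

\end{document}
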